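\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,array,cite}
\usepackage[totalheight=23cm,totalwidth=16.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\nn}{\nonumber}
\newcommand{\bP}{\bar\Psi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Completing Weinberg's EFT: effective scalar-tensor theories\\ to all orders in derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the general four-dimensional scalar-tensor effective field theory, with an arbitrary potential and arbitrary coupling functions, to all orders in derivatives. We prove that integration by parts can remove every factor of the scalar gradient $\nabla_\alpha\phi$, and that this exhausts the freedom up to finitely many constants at each order. The independent interactions are then simply the algebraic invariants of the Weyl tensor, its derivatives, and the second and higher derivatives of the scalar. This gives a generating function for each parity. There are 17 parity-even and 9 parity-odd coupling functions at eight derivatives, and 68 and 53 at ten, and we list all the corresponding operators. Using on-shell amplitude variables, we also prove that from six derivatives onwards any basis of the shift-symmetric theory becomes a complete and exactly non-redundant basis of the general theory when its coefficients are promoted to functions.
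\end{abstract}

\section{Introduction}\label{sec:intro}

General relativity with one additional light scalar underlies much of the work on inflation, dark energy and strong-field tests of gravity \cite{Clifton,Berti}. When the short-distance physics is unknown, the appropriate description is an effective field theory (EFT) containing every covariant interaction, ordered by the number of derivatives. The scalar may move over a large range, so each interaction carries an arbitrary function of it. Most of these interactions are redundant, and the theory becomes usable only once a minimal set is known.

Weinberg found that three functions suffice at four derivatives \cite{Weinberg}. Babichev, Bansal, Mylova and Padilla found eight more at six derivatives, five of even parity and three of odd parity \cite{BBMP}. They began with 105 operators and reduced the list with computer algebra, and they proposed eighth order as the next step. Part of their basis has since been applied to black-hole ringdown \cite{Hirano}.

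The awkward step in such a reduction is integration by parts. A derivative that lands on a coupling function produces a new factor of $\na\phi$, so operators with different numbers of fields mix. We put this mixing to use. If $F'=f$, then
\begin{equation}\label{idea}
f(\phi)\,\na_\alpha\phi\,J^\alpha=-F(\phi)\,\na_\alpha J^\alpha+\text{total derivative},
\end{equation}
which removes one gradient. Einstein's equations bring gradients back, so repeating this step need not terminate. However, the whole process amounts to a linear ordinary differential equation in $\phi$, and can be analysed at all orders at once.

To state the outcome, we write
\begin{align}
S&=S_{\rm LO}+\sum_{w=4,6,8,\dots}\int \dd^4x\sqrt{-g}\,\cL_w\,,\qquad \cL_w=\sum_{i=1}^{N_w}f_{w,i}(\phi)\,\cO_{w,i}\,,\label{action}\\
S_{\rm LO}&=\int \dd^4x\sqrt{-g}\left[\frac{M_P^2}{2}R-\frac{M^2}{2}\na_\alpha\phi\na^\alpha\phi-M_P^2U(\phi)\right],
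\end{align}
where $w$ counts derivatives. Let $\Phi_m$ be the symmetric trace-free part of $\na^m\phi$. Let $\Psi_m$ be the totally symmetrised $(m-2)$-th derivative of the Weyl spinor, with conjugate $\bP_m$. We prove two statements, valid for any smooth potential.

\begin{itemize}
\item[\bf (I)] \emph{Gradient-free basis.} At every order, the $\cO_{w,i}$ may be taken to be any linear basis of the scalar polynomials in $\Phi_m,\Psi_m,\bP_m$, $m\ge2$, that contain $w$ derivatives. No smaller set of operators describes the general theory up to a given order. At each order the functions $f_{w,i}$ are fixed up to finitely many integration constants.
\item[\bf (II)] \emph{Shift-symmetric basis.} For the orders $w\ge6$, the $\cO_{w,i}$ may instead be taken to be any basis of shift-symmetric operators with definite numbers of fields. Their number is the same $N_w$, and the functions $f_{w,i}$ with $w\geq 6$ are then unique.
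\end{itemize}

Statement (I) reduces the construction of the EFT to the addition of angular momenta. The numbers $N_w^\pm$ of even and odd operators follow at all orders from \eqref{Hsum} and \eqref{Hdiff} below, and begin
\begin{equation}\label{numbers}
\begin{array}{c|cccc}
w&4&6&8&10\\\hline
N_w^+&2&5&17&68\\
N_w^-&1&3&9&53
\end{array}
\end{equation}
The ten-derivative operators are listed in Table~\ref{tab:ten}. The eight-derivative Lagrangian, in the form (II), is $\cL_8=\cL_8^++\cL_8^-$ with
\begin{align}
\cL_8^+={}&e_1X^4+e_2X^2[\Pi^2]+e_3(v\Pi v)^2+e_4X[\Pi^3]+e_5[\Pi^2]^2
+T^{\alpha\beta\gamma\delta}\big(e_6\,v_\alpha v_\beta v_\gamma v_\delta+e_7\,\Pi_{\alpha\beta}\Pi_{\gamma\delta}\big)\nn\\
&+e_8X\,C(vv,\Pi)+e_9X\,C(\Pi,\Pi)+e_{10}\,C^2(vv,\Pi)+e_{11}\,C^2(\Pi,\Pi)\nn\\
&+[C^2]\big(e_{12}X^2+e_{13}\,v\Pi v+e_{14}[\Pi^2]\big)+e_{15}X[C^3]+e_{16}[C^2]^2+e_{17}[\tilde CC]^2\,,\label{L8e}\\[2mm]
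\cL_8^-={}&o_1X\,\tilde C(vv,\Pi)+o_2X\,\tilde C(\Pi,\Pi)+o_3\,(\tilde CC)(vv,\Pi)+o_4\,(\tilde CC)(\Pi,\Pi)\nn\\
&+[\tilde CC]\big(o_5X^2+o_6\,v\Pi v+o_7[\Pi^2]\big)+o_8X[\tilde CC^2]+o_9[C^2][\tilde CC]\,.\label{L8o}
\end{align}
Here the $e_n$ and $o_n$ are arbitrary functions of $\phi$, and $v_\alpha=\na_\alpha\phi$, $X=v_\alpha v^\alpha$, $\Pi_{\alpha\beta}=\na_\alpha\na_\beta\phi$. The Weyl tensor is $C$, its dual is $\tilde C$, and $T_{\alpha\beta\gamma\delta}=C_{\alpha\mu\gamma\nu}C_\beta{}^\mu{}_\delta{}^\nu+\tilde C_{\alpha\mu\gamma\nu}\tilde C_\beta{}^\mu{}_\delta{}^\nu$ is the Bel--Robinson tensor. Four-index tensors are multiplied as $(AB)_{\alpha\beta\gamma\delta}=A_{\alpha\beta}{}^{\mu\nu}B_{\mu\nu\gamma\delta}$, square brackets denote traces, and $A(Y,Z)=A^{\alpha\beta\gamma\delta}Y_{\alpha\gamma}Z_{\beta\delta}$.

The shift-symmetric theory was studied in \cite{Solomon} and classified through eight derivatives by Ruhdorfer, Serra and Weiler \cite{RSW}, whose Hilbert series can be expanded to count operators at higher orders. Li et al.\ \cite{Li} give an algorithm for any fixed field content, with lists up to mass dimension ten for a canonically normalised scalar. We therefore claim no novelty for the classification of eight-derivative operators with constant coefficients. What we add is the all-order form (I), the proof (II) that such results extend to arbitrary coupling functions in the nonlinear theory, and the general Lagrangians at eighth and tenth order.

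Both statements have precursors in flat space. For symmetric polynomials in Mandelstam variables, Komiske, Metodiev and Thaler used momentum conservation to trim the leaves of the associated graphs, and conjectured that leafless multigraphs count the independent polynomials \cite{KMT}. A leaf corresponds to a factor of $\na\phi$, so (I) is a gravitational counterpart of their idea. Grojean, Kley and Yao conjectured a counting relation similar to (II) for axion-like particles \cite{GKY}. The description of total derivatives by differential forms is due to Henning, Lu, Melia and Murayama \cite{HLMM}. For derivatively coupled scalars, the exceptional forms that correct their counting are usually enumerated by hand \cite{Graf}. We prove that our theory has none beyond fourth order.

Section~\ref{sec:red} proves (I), derives the generating functions and lists the operators through tenth order. Section~\ref{sec:amp} proves (II) and establishes \eqref{L8e} and \eqref{L8o}. Section~\ref{sec:sum} discusses extensions. Appendix~\ref{app:blocks} derives the properties of the building blocks, and Appendix~\ref{app:cg} gives the tensor products behind the lists.

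\section{Eliminating redundancies at arbitrary order}\label{sec:red}

The scalar takes values in an open interval, on which $U$ and all coupling functions are smooth. By a covariant tensor we mean a polynomial in the metric, its inverse, the Levi-Civita tensor, $\na^kR_{\alpha\beta\gamma\delta}$ and $\na^{k+1}\phi$ ($k\geq0$), with coefficients depending on $\phi$. Its \emph{order} is the largest number of derivatives in any term, with the curvature counting as two. Setting $\kappa=M^2/M_P^2$, the leading-order equations are
\begin{equation}\label{eom}
R_{\alpha\beta}=\kappa\,v_\alpha v_\beta+Ug_{\alpha\beta}\,,\qquad \Box\phi=U'/\kappa\,.
\end{equation}
A relation holds \emph{on shell} if it follows from \eqref{eom} and its derivatives. Two Lagrangians of order at most $w$ are \emph{equivalent}, $\cL\simeq\cL'$, if
\begin{equation}\label{equiv}
\cL-\cL'=\na_\alpha J^\alpha\quad\text{on shell}
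\end{equation}
for a covariant current of order at most $w-1$. Section~\ref{sec:restore} shows that, for $w\geq4$, currents of higher order give no further relations.\footnote{Non-covariant currents matter only at fourth order. Under $\delta g_{\alpha\beta}=g_{\alpha\beta}$, a density $\sqrt{-g}\,\cL$ with exactly $w$ derivatives varies by $(2-w/2)\sqrt{-g}\,\cL$. If its Euler--Lagrange expressions vanish identically, this variation is the divergence of the boundary term, which can be chosen covariant \cite{IW}.}

This is the notion of redundancy used in \cite{Weinberg,BBMP}, and it has the usual justification \cite{Georgi}. Expand the action as $S_{\rm LO}+\sum_{k\ge1}\Lambda^{-2k}S^{(k)}$, where $\Lambda$ is the cut-off and $S^{(k)}$ has order at most $2k+2$. A term in $S^{(k)}$ that vanishes on shell can be integrated by parts into the field equations times tensors $\mathcal F$ of order at most $2k$. Shifting the fields by $-\Lambda^{-2k}\mathcal F$ removes it. The shift alters each $S^{(l)}$ with $l>k$ by terms of order at most $2l+2$, so the $S^{(k)}$ can be reduced in turn. Lower-order terms generated by the potential are absorbed into $U$ and the lower-order coupling functions. All our statements about independence and uniqueness refer to the relation \eqref{equiv}.

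\subsection{On-shell building blocks}

Following Penrose \cite{Penrose}, we use totally symmetrised spinor derivatives as variables. Their spins $(j,\bar\jmath)$ are
\begin{equation}\label{blocks}
\Phi_m:\ \left(\tfrac m2,\tfrac m2\right),\ m\ge1;\qquad
\Psi_m:\ \left(\tfrac m2+1,\tfrac m2-1\right),\quad
\bP_m:\ \left(\tfrac m2-1,\tfrac m2+1\right),\ m\ge2.
\end{equation}
We call these the \emph{blocks}. The label $m$ is the order, and $\Phi_1=v$. They have three properties, derived in Appendix~\ref{app:blocks}.
\begin{itemize}
\item[(B1)] On shell, a covariant tensor of order $w$ equals a polynomial in the blocks of order at most $w$, with coefficients smooth in $\phi$.
\item[(B2)] At a point, $\phi$ and the blocks take arbitrary values on formal power series solutions of \eqref{eom}. The polynomial in (B1) is therefore unique.
\item[(B3)] For $Y=\Phi,\Psi,\bP$, the derivative $\na Y_m$ equals $Y_{m+1}$ on shell, up to products of two or more blocks of total order $m+1$ and terms of lower order.
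\end{itemize}
These variables account for the field equations and for all Bianchi, Ricci and dimension-dependent identities. Only integration by parts remains.

\subsection{Removing the scalar gradient}\label{sec:remove}

We treat Lagrangians as four-forms and currents as three-forms. Fix $w$. Let $K^q$ be the space of Lorentz-covariant $q$-forms that are polynomial in the blocks, with constant coefficients and order at most $w-4+q$. Each $K^q$ is finite dimensional. By (B1) and (B2), an on-shell $q$-form of this order is a smooth function $\omega(\phi)$ with values in $K^q$. The exterior derivative satisfies $\dd^2=0$ and acts as
\begin{equation}\label{d}
\dd\omega=\theta\,\omega'+\delta(\phi)\,\omega\,,\qquad \theta\equiv v\wedge{}\,.
\end{equation}
The matrix $\delta(\phi):K^q\to K^{q+1}$ describes differentiating the blocks and going back on shell. We only need to know that it is smooth in $\phi$.

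The map $\theta$ is simple. Let $\iota_\alpha$ be the interior product with the $\alpha$-th frame vector, and put $\sigma=\iota_\alpha\,\partial/\partial v_\alpha$. This maps $K^q$ to $K^{q-1}$. On $q$-forms of degree $n_v$ in $v$,
\begin{equation}\label{homotopy}
\theta\sigma+\sigma\theta=n_v+4-q\,.
\end{equation}
The right-hand side is positive unless $q=4$ and $n_v=0$. Hence
\begin{equation}\label{koszul}
\ker\theta|_{K^q}=\theta K^{q-1}\quad(q\le3),\qquad K^4=\theta K^3\oplus W^4,
\end{equation}
where $W^4$ is the space of gradient-free scalars of order at most $w$. For $q\le3$ we choose any complement $W^q$ of $\theta K^{q-1}$ in $K^q$. Then $\theta:W^{q-1}\to\theta K^{q-1}$ is invertible for every $q\leq4$. Let $\pi$ be the projection of $K^q$ onto $\theta K^{q-1}$ along $W^q$.

\paragraph{Completeness.} Given a $q$-form $\omega$, we look for $\eta(\phi)\in W^{q-1}$ such that $\omega-\dd\eta$ takes values in $W^q$. The condition $\pi(\omega-\dd\eta)=0$ reads
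\begin{equation}\label{ode}
\eta'+\theta^{-1}\pi\,\delta(\phi)\,\eta=\theta^{-1}\pi\,\omega\,.
\end{equation}
This is a finite linear system of ordinary differential equations with smooth coefficients. For each initial value $\eta(\phi_0)$ it has a unique solution on the whole interval. Taking $q=4$, we conclude that every Lagrangian is equivalent to a gradient-free one.

\paragraph{Residual freedom.} Suppose that a gradient-free Lagrangian is trivial, $\cL=\dd J$. Applying \eqref{ode} with $q=3$ and $\omega=J$, we can replace $J$ by $J-\dd\eta$, which takes values in $W^3$ and has the same exterior derivative. Since $\pi\cL=0$, the new current obeys
\begin{equation}\label{hom}
J'+\theta^{-1}\pi\,\delta(\phi)J=0\,.
\end{equation}
It is thus fixed by its value at $\phi_0$. The trivial gradient-free Lagrangians therefore form a space of finite dimension $\nu\le\dim W^3$.

\paragraph{Minimality.} Suppose that every Lagrangian of order at most $w$ is equivalent to $\sum_{j=1}^{n}g_j(\phi)Q_j$, for some fixed scalars $Q_j$ of order at most $w$. Reduce this sum by \eqref{ode} with $\eta(\phi_0)=0$. The first $k$ Taylor coefficients of the result at $\phi_0$ depend linearly on the first $k$ Taylor coefficients of the $g_j$, and on nothing else. Every gradient-free Lagrangian arises in this way, up to a trivial one. Hence $nk+\nu\ge k\dim W^4$ for all $k$, and so $n\ge\dim W^4$.

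\medskip
A block of order $m$ has an odd number of undotted indices exactly when $m$ is odd, so there are no scalars of odd order. There is no gradient-free scalar of order two, and order zero is the potential. This completes the proof of (I). Since $\dd$ and $\theta$ commute with parity, the argument applies to the even and odd sectors separately.

As an example, take $U=0$. Then $\Box X=2[\Pi^2]+2\kappa X^2$ on shell, and
\begin{equation}\label{example}
f(\phi)\,[\Pi^2]\simeq\left(\tfrac12f''-\kappa f\right)X^2 .
\end{equation}
Weinberg's operator $X^2$ is traded for $[\Pi^2]$ by solving a second-order equation, which leaves two integration constants.

\subsection{Counting even and odd parity terms}

We now only have to count invariants in a free polynomial algebra. Let $\chi_n(x)=x^n+x^{n-2}+\dots+x^{-n}$ be the character of spin $n/2$. Let $\langle F\rangle_x$ be the $SU(2)$ average, that is, the constant term of $(1-x^2)F$. With ${\rm PE}[F]=\exp\sum_{k\ge1}F(t^k,x^k,y^k)/k$, the Molien--Weyl formula applied to \eqref{blocks} gives
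\begin{equation}\label{Hsum}
\sum_w(N_w^++N_w^-)\,t^w=\Big\langle{\rm PE}\Big[\sum_{m\ge2}t^m\big(\chi_m(x)\chi_m(y)+\chi_{m+2}(x)\chi_{m-2}(y)+\chi_{m-2}(x)\chi_{m+2}(y)\big)\Big]\Big\rangle_{x,y}.
\end{equation}

The difference $N_w^+-N_w^-$ is the trace of parity on the invariants. It is generated by the average of $\prod_m\det(1-t^m\rho)^{-1}$ over the orientation-reversing elements $\rho$ of $O(4)$, where the $m$-th determinant is taken on the blocks of order $m$. Up to conjugation, $\rho$ applies a uniformly distributed $u\in SU(2)$ to the undotted indices and then exchanges dotted and undotted indices.

Let $x_a$ be the eigenvalues of $u$ on spin $m/2$. On the components $(a,b)$ of $\Phi_m$, the map $\rho$ multiplies $(a,a)$ by $x_a$, and it exchanges $(a,b)$ with $(b,a)$ with square $x_ax_b$. The determinant is therefore $\prod_a(1-t^mx_a)\prod_{a<b}(1-t^{2m}x_ax_b)$. The map $\rho$ also exchanges $\Psi_m$ and $\bP_m$, which together contribute $\det(1-t^{2m}u\otimes u)$ evaluated on $\Psi_m$. It follows that
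\begin{gather}
\sum_w(N_w^+-N_w^-)\,t^w=\langle Z_\phi Z_C\rangle_x\,,\label{Hdiff}\\
Z_\phi={\rm PE}\Big[\sum_{m\ge2}\Big(t^m\chi_m(x)+\tfrac12t^{2m}\big(\chi_m(x)^2-\chi_m(x^2)\big)\Big)\Big],\qquad
Z_C={\rm PE}\Big[\sum_{m\ge2}t^{2m}\chi_{m+2}(x)\chi_{m-2}(x)\Big].\nn
\end{gather}

Through sixth order, the operators containing curvature come in even--odd pairs, and \cite{BBMP} asks whether this continues. The quartic Weyl invariants already give a counterexample at eighth order, and \eqref{Hdiff} shows that the pairing fails at every even $w\ge8$. The excess of even operators containing curvature is generated by $\langle Z_\phi(Z_C-1)\rangle_x$. Both factors are sums of characters with non-negative multiplicities. The second contains $t^4\chi_4$, and the first contains $t^{2m}\chi_m^2\supset t^{2m}\chi_4$ for every $m\ge2$. The excess at $w=2m+4$ is thus strictly positive.

\subsection{Gradient-free operators up to eighth order}

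We write $(AB)$ and $(ABC)$ for the full contraction of two or three irreducible spinors, which is unique up to normalisation when it exists. The projection of $AB$ onto spin $(j,\bar\jmath)$ is $[AB]_{j\bar\jmath}$, and
\begin{equation}
(AB|CD)_{j\bar\jmath}\equiv\big([AB]_{j\bar\jmath}\,[CD]_{j\bar\jmath}\big).
\end{equation}
Several subscripts stand for several operators. We also abbreviate
\begin{equation}
\tau_k={\rm tr}\,\Phi_2^k\,,\quad I_2=(\Psi_2\Psi_2)\,,\quad I_3=(\Psi_2\Psi_2\Psi_2)\,,\quad \Sigma=[\Phi_2\Phi_2]_{20}\,,\quad H=[\Psi_2\Psi_2]_{20}\,.
\end{equation}
We call a contraction \emph{real} if it is unchanged by parity. It then gives one even operator. The other contractions occur in conjugate pairs, of which we list one \emph{complex} member. Its real and imaginary parts give one even and one odd operator.

The rules of Appendix~\ref{app:cg} give the following lists.
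\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{6.6cm}|>{\raggedright\arraybackslash}p{7.4cm}}
$w$&real&complex\\\hline
4&$\tau_2$&$I_2$\\\hline
6&$(\Phi_3\Phi_3)$, $\tau_3$&$(\Psi_3\Psi_3)$, $(\Phi_2\Phi_2\Psi_2)$, $I_3$\\\hline
8&$(\Phi_4\Phi_4)$, $(\Phi_2\Phi_2\Phi_4)$, $(\Psi_2\bP_2\Phi_4)$, $(\Phi_2\Phi_3\Phi_3)$, $\tau_2^2$, $\tau_4$, $(\Phi_2\Phi_2|\Psi_2\bP_2)_{22}$, $I_2\bar I_2$
&$(\Psi_4\Psi_4)$, $(\Phi_2\Psi_2\Psi_4)$, $(\Phi_2\Phi_3\Psi_3)$, $(\Phi_2\Psi_3\Psi_3)$, $(\Psi_2\Phi_3\Phi_3)$, $(\Psi_2\Psi_3\Psi_3)$, $(\Phi_2\Phi_2|\Psi_2\Psi_2)_{00,20}$, $I_2^2$
\end{tabular}
\end{center}
The first two rows recover the counts of \cite{Weinberg} and \cite{BBMP}. The third has 8 real and 9 complex entries, giving 17 even and 9 odd operators.

\subsection{Ten-derivative EFT}

The same rules give Table~\ref{tab:ten}, which has 15 real entries $\mathcal R_i$ and 53 complex entries $\mathcal C_i$. The general ten-derivative Lagrangian is therefore
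\begin{equation}\label{L10}
\cL_{10}=\sum_{i=1}^{15}a_i(\phi)\,\mathcal R_i+\sum_{i=1}^{53}\Big(b_i(\phi)\,{\rm Re}\,\mathcal C_i+c_i(\phi)\,{\rm Im}\,\mathcal C_i\Big),
\end{equation}
with 68 even and 53 odd terms.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{3.7cm}|>{\raggedright\arraybackslash}p{8.2cm}|c}
orders&real&complex&number\\\hline
$5,5$&$(\Phi_5\Phi_5)$&$(\Psi_5\Psi_5)$&1, 1\\\hline
$2,3,5$&$(\Phi_2\Phi_3\Phi_5)$&$(\Psi_2\bP_3\Phi_5)$, $(\Psi_2\Phi_3\Psi_5)$, $(\Phi_2\Psi_3\Psi_5)$&1, 3\\\hline
$2,4,4$&$(\Phi_2\Phi_4\Phi_4)$&$(\Phi_2\Phi_4\Psi_4)$, $(\Phi_2\Psi_4\Psi_4)$, $(\Psi_2\Phi_4\Phi_4)$, $(\Psi_2\Psi_4\Psi_4)$, $(\bP_2\Psi_4\Psi_4)$&1, 5\\\hline
$3,3,4$&$(\Phi_3\Phi_3\Phi_4)$, $(\Psi_3\bP_3\Phi_4)$&$(\Phi_3\Psi_3\Phi_4)$, $(\Phi_3\Phi_3\Psi_4)$, $(\Phi_3\Psi_3\Psi_4)$, $(\Psi_3\Psi_3\Psi_4)$&2, 4\\\hline
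$2,2,2,4$&$(\Phi_2\Phi_2|\Phi_2\Phi_4)_{11}$, $(\Psi_2\bP_2|\Phi_2\Phi_4)_{22}$
&$(\Phi_2\Phi_2|\Psi_2\Phi_4)_{02,22}$, $(\Psi_2\Psi_2|\bP_2\Phi_4)_{20}$, $(\Phi_2\Phi_2|\Phi_2\Psi_4)_{20}$, $(\Phi_2\Phi_2|\Psi_2\Psi_4)_{11}$, $(\Psi_2\Psi_2|\Phi_2\Psi_4)_{20,40}$, $(\Psi_2\bP_2|\Phi_2\Psi_4)_{22}$&2, 8\\\hline
$2,2,3,3$&$(\Phi_2\Phi_2|\Phi_3\Phi_3)_{00,11,22}$, $(\Phi_2\Phi_2|\Psi_3\bP_3)_{22}$, $(\Psi_2\bP_2|\Phi_3\Phi_3)_{22}$, $(\Psi_2\bP_2|\Psi_3\bP_3)_{22}$
&$(\Phi_2\Phi_2|\Phi_3\Phi_3)_{20}$, $(\Phi_2\Phi_2|\Phi_3\Psi_3)_{11,22}$, $(\Phi_2\Phi_2|\Psi_3\Psi_3)_{00,11,20}$, $(\Phi_2\Psi_2|\Phi_3\Phi_3)_{11,31}$, $(\Phi_2\Psi_2|\Phi_3\Psi_3)_{11,21,31}$, $(\Phi_2\Psi_2|\Phi_3\bP_3)_{11,21}$, $(\Phi_2\Psi_2|\Psi_3\Psi_3)_{11,31}$, $(\Phi_2\Psi_2|\bP_3\bP_3)_{11}$, $(\Psi_2\Psi_2|\Phi_3\Phi_3)_{00,20}$, $(\Psi_2\Psi_2|\Psi_3\Psi_3)_{00,20,40}$, $(\Psi_2\Psi_2|\bP_3\bP_3)_{00}$, $(\Psi_2\bP_2|\Phi_3\Psi_3)_{22}$&6, 23\\\hline
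$2,2,2,2,2$&$\tau_2\tau_3$, $([\Phi_2\Phi_2]_{11}\Phi_2|\Psi_2\bP_2)_{22}$
&$\tau_2(\Sigma\Psi_2)$, $(\Sigma\Sigma\Psi_2)$, $\tau_3I_2$, $\tau_2I_3$, $I_2(\Sigma\Psi_2)$, $I_2(\bar\Sigma\bP_2)$, $(\Phi_2\Phi_2|H\bP_2)_{22}$, $I_2I_3$, $\bar I_2I_3$&2, 9
\end{tabular}
\caption{The ten-derivative operators, grouped by the orders of their factors. The last column counts the real and the complex entries.}\label{tab:ten}
\end{table}

\subsection{Coupling to electromagnetism}\label{sec:em}

Section~\ref{sec:remove} uses only (B1), (B2) and the fact that there are finitely many blocks of each order. These remain true if we add $-\frac14Z(\phi)F_{\alpha\beta}F^{\alpha\beta}$, with $Z>0$, to the leading-order Lagrangian and assign order one to $F_{\alpha\beta}$ (see Appendix~\ref{app:blocks}). The new blocks are the symmetrised derivatives $F_m$ of the Maxwell spinor, with spin $(\frac{m+1}2,\frac{m-1}2)$ and $m\ge1$, and their conjugates. For gauge-invariant Lagrangians and currents, the gradient-free scalars are again a complete and minimal set at all orders. At four derivatives, for example, they are $\tau_2$, $(\Phi_2F_1\bar F_1)$, $|(F_1F_1)|^2$ and the real and imaginary parts of $I_2$, $(F_2F_2)$, $(\Psi_2F_1F_1)$, $(F_1F_1)^2$.

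\section{On-shell amplitudes and the shift-symmetric basis}\label{sec:amp}

For applications one may prefer fewer derivatives on each field, and no integration constants. We therefore restore $v$ as a building block and compare with the free theory.

Let $K_w^q$ consist of the covariant $q$-forms with constant coefficients and order exactly $w-4+q$. Let $\dd_0:K^q_w\to K_w^{q+1}$ be the exterior derivative computed with the free rule $\partial Y_m=Y_{m+1}$. By a \emph{basis of shift-symmetric operators} we mean a basis of $K^4_w/\dd_0K^3_w$, which is the space counted in \cite{RSW}.

Such a basis need not obviously stay independent when its coefficients become functions. If a current is conserved in the free theory, $\dd_0J=0$, then $\dd(fJ)$ begins with terms that contain more fields, and may relate them. We must show that every such current has the harmless form $\dd_0\eta$. In fact we show that, for $w\ge6$,
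\begin{equation}\label{exact}
\ker \dd_0|_{K^q_w}=\dd_0K_w^{q-1}\qquad(q=0,1,2,3).
\end{equation}

\subsection{Absence of conserved currents}

We use spinor-helicity variables \cite{HM,Li}, over the complex numbers:
\begin{equation}
\Phi_m\to\lambda^m\tilde\lambda^m,\qquad\Psi_m\to\lambda^{m+2}\tilde\lambda^{m-2},\qquad\bP_m\to\lambda^{m-2}\tilde\lambda^{m+2}.
\end{equation}
Let $V_h$ be the space of polynomials in $\lambda,\tilde\lambda$ of helicity $h$. The graviton blocks span $V_{\pm2}$. The scalar blocks span the subspace $V_0'\subset V_0$ of polynomials that vanish at zero momentum. A product of $n$ blocks is an element of a tensor product $V$ of $n$ such spaces, symmetrised over identical legs. On it,
\begin{equation}
\dd_0=P\wedge{}\,,\qquad P=\sum_{i=1}^n\lambda_i\tilde\lambda_i\,.
\end{equation}
For any such $V$, let $H^q(V)$ be the cohomology of $P\wedge$ on covariant $q$-forms of order $w-4+q$ with coefficients in $V$. Projection onto Lorentz singlets, onto fixed helicities, or onto permutation-symmetric tensors commutes with taking cohomology. It is thus enough to show that $H^q(V)=0$ for $q\le3$.

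We first allow arbitrary polynomials in the $2\times n$ matrices $\lambda$ and $\tilde\lambda$, with $P=\lambda\tilde\lambda^T$. This covers all products of $V_0$ and $V_{\pm2}$. We use a standard property of the Koszul complex \cite[Chs.~17 and 18]{Eisenbud}: if the components of $P$ are homogeneous polynomials whose common zero set has codimension $c$, then $P\wedge$ has no cohomology on polynomial $q$-forms with $q<c$. The part of $\{P=0\}$ on which $\lambda$ has rank $r$ has dimension $r(n+2-r)+2(n-r)$. For $r=0,1,2$ this is $2n$, $3n-1$ and $4n-4$, inside a space of dimension $4n$.

\paragraph{Three or more legs.} The codimension is four, which gives the result.

\paragraph{Two legs.} The codimension is three, so only currents remain to be examined. Put $a=\det\lambda$ and $b=\det\tilde\lambda$. Every covariant is built by contracting spinors with $\epsilon$, so a current has the form $J=\lambda A\tilde\lambda^T$. Here $A$ is a $2\times2$ matrix of homogeneous polynomials in $a$ and $b$, of degree $w-2>0$. We have
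\begin{equation}
P\cdot J\propto\frac{\dd}{\dd s}\det(P+sJ)\Big|_{s=0}=ab\,{\rm tr}A\,.
\end{equation}
A conserved current thus has ${\rm tr}A=0$, and we can write $A=aA_1+bA_2$ with $A_1,A_2$ traceless and polynomial. Any traceless $A_1$ equals $B\epsilon$ with $B$ symmetric. Wedging $P$ with the self-dual two-form $\lambda B\lambda^T$ gives a non-zero constant times the current $\lambda B\lambda^T\epsilon P=a\,\lambda A_1\tilde\lambda^T$. The $A_2$ term comes from an anti-self-dual two-form in the same way. Hence $J$ is exact.

\paragraph{At most one leg.} The only covariant forms are constants, $\lambda\lambda$, $\tilde\lambda\tilde\lambda$ and $\lambda\tilde\lambda$. They have order at most one, while $w-4+q\ge2$. The complex is zero.

\medskip
We now impose vanishing soft limits, one scalar leg at a time. Setting the momentum of a leg to zero commutes with $P\wedge$, and gives the exact sequence
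\begin{equation}
0\to V_0'\otimes V\to V_0\otimes V\to V\to0\,.
\end{equation}
The associated long exact sequence contains
\begin{equation}
H^{q-1}(V)\to H^q(V_0'\otimes V)\to H^q(V_0\otimes V)\,.
\end{equation}
Both outer terms have fewer factors of $V_0'$ than the middle one. By induction on the number of such factors they vanish for $q\le3$, and so does the middle term. This proves \eqref{exact}.

\subsection{Restoring the coupling functions}\label{sec:restore}

By \eqref{homotopy} and \eqref{exact}, the spaces $K^q_w$ carry two differentials, $\theta$ and $\dd_0$, each with cohomology only at $q=4$. The Euler characteristic does not depend on the differential. For $w\ge6$ we therefore have
\begin{equation}\label{samecount}
\dim\big(K^4_w/\dd_0K^3_w\big)=\sum_{q=0}^4(-1)^q\dim K^q_w=\dim\big(K^4_w/\theta K^3_w\big)=N_w\,,
\end{equation}
and likewise for each parity.

Say that a term has \emph{type} $(w,n)$ if it is a function of $\phi$ times an element of $K^q_w$ with $n$ blocks. Call a type \emph{later} than $(w,n)$ if it has smaller $w$, or the same $w$ and larger $n$. Only finitely many types are later than a given one. By (B3), and because differentiating a function of $\phi$ adds a block,
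\begin{equation}\label{leading}
\dd\omega=\dd_0\omega+\text{terms of later type}
\end{equation}
for $\omega$ of definite type. Here $\dd_0$ treats the functions of $\phi$ as constants.

For each $w\geq6$, choose a shift-symmetric basis $\cO_{w,i}$ whose members have definite type. The argument below is unaffected if we add terms of later type to them. In particular, we may write $\Pi$ in place of $\Phi_2$, or the Riemann tensor in place of the Weyl tensor.

\paragraph{Completeness.} A scalar $Q\in K_w^4$ with $n$ blocks and $w\ge6$ can be written as $\sum_ic_i\cO_{w,i}+\dd_0J$. By \eqref{leading}, $fQ\simeq\sum_ic_if\cO_{w,i}$ up to terms of later type. After finitely many repetitions we are left with basis operators and a Lagrangian $\cL_{\le4}$ of order at most four.

\paragraph{Uniqueness.} Suppose that
\begin{equation}\label{rel}
\cL_{\le4}+\sum_{w\ge6}\sum_if_{w,i}\,\cO_{w,i}=\dd J\,,
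\end{equation}
where the sum is finite and $J$ has any finite order. Take the earliest type $(w,n)$ with $w\ge6$ that occurs in $J$ or in the sum. The part of \eqref{rel} of this type equates a combination of basis operators to $\dd_0J_{(w,n)}$, at every value of $\phi$. Since they form a basis, their coefficients vanish and $\dd_0J_{(w,n)}=0$. By \eqref{exact}, $J_{(w,n)}=\dd_0\eta$, where $\eta$ has the same type and can be chosen smooth in $\phi$. Replacing $J$ by $J-\dd\eta$ preserves \eqref{rel}, removes this type and introduces only later ones. After finitely many steps we find that every $f_{w,i}$ vanishes. This proves (II).

The same replacement lowers the order of $J$ to at most $w-1$ whenever $\dd J$ has order at most $w$, with $w\geq4$. The restriction on currents in \eqref{equiv} therefore loses nothing.

\subsection{Eight-derivative EFT}

It remains to show that the 26 operators in \eqref{L8e} and \eqref{L8o} are a shift-symmetric basis. Since $N_8=26$, it is enough by \eqref{samecount} to prove that they are independent modulo free divergences. With $C_+=\frac12(C-i\tilde C)$ we have $C_+^k=\frac12(C^k-i\tilde CC^{k-1})$. Over the complex numbers, the operators thus span the same space as the following ones and their conjugates:
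\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l@{\qquad}c|l}
(r,\bar r,n)&&(r,\bar r,n)&\\\hline
(0,0,8)&X^4&(1,0,5)&X\,C_+(vv,\Pi)\\
(0,0,6)&X^2[\Pi^2],\ (v\Pi v)^2&(1,0,4)&X\,C_+(\Pi,\Pi)\\
(0,0,5)&X[\Pi^3]&(2,0,4)&I_2X^2\\
(0,0,4)&[\Pi^2]^2&(2,0,3)&I_2\,v\Pi v,\ C_+^2(vv,\Pi)\\
(1,1,4)&Tvvvv&(2,0,2)&I_2[\Pi^2],\ C_+^2(\Pi,\Pi)\\
(1,1,2)&T\Pi\Pi&(3,0,2)&I_3X\\
(2,2,0)&I_2\bar I_2&(4,0,0)&I_2^2
\end{array}
\end{equation}
Here $r$, $\bar r$ and $n$ count the factors of $\Psi$, $\bP$ and $\Phi$. These numbers are preserved by $\dd_0$, so each class can be treated alone.

\paragraph{Classes without currents.} The operators $X^4$, $Tvvvv$, $I_2\bar I_2$, $I_2X^2$, $I_3X$ and $I_2^2$ have the fewest derivatives that their field content allows, so they cannot be divergences. In class $(1,0,5)$ a current would be built from $\Psi_2v^5$. Powers of $v$ contain only spins $(j,j)$, so there is no such vector.

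\paragraph{Classes fixed by their amplitudes.} A divergence has vanishing contact amplitude. Up to non-zero constants, the four-point amplitudes are
\begin{gather}
[\Pi^2]^2\to s^4+t^4+u^4,\qquad T\Pi\Pi\to\langle1|p_3|2]^4,\qquad I_2[\Pi^2]\to\langle12\rangle^4s^2,\nn\\
C_+^2(\Pi,\Pi)\to\langle12\rangle^2\langle13\rangle\langle14\rangle\langle23\rangle\langle24\rangle[34]^2\propto\langle12\rangle^4\,tu\,,
\end{gather}
where $s=(p_1+p_2)^2$ and the gravitons are legs 1 and 2. These are non-zero, and the last two are independent.

The amplitude of $X[\Pi^3]$ is proportional to the sum of the ten distinct permutations of $s_{12}s_{34}s_{45}s_{53}$, with $s_{ij}=p_i\cdot p_j$. Choose $s_{ii}=0$, $s_{i,i\pm1}=1$ and $s_{i,i\pm2}=-1$, with labels modulo five. This matrix has rank four and vanishing row sums, so it is realised by conserved complex null momenta. Each of the ten terms equals $-1$, so the amplitude is non-zero.

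\paragraph{Class $(2,0,3)$.} The only vector in $\Psi_2^2v^3$ is $I_2Xv^\alpha$. Its divergence contains $\Psi_3$, whereas our two operators do not. They are independent of each other because only the second contains the spin-two part of $\Psi_2^2$.

\paragraph{Class $(0,0,6)$.} There are two vectors in $\Phi_2v^5$, with divergences
\begin{align}
\partial_\alpha\big(X^2\Pi^{\alpha\beta}v_\beta\big)&=X^2[\Pi^2]+4X\,v\Pi^2v\,,\nn\\
\partial_\alpha\big(X\,v\Pi v\;v^\alpha\big)&=2(v\Pi v)^2+2X\,v\Pi^2v+X\,\Phi_3vvv\,.
\end{align}
The four scalars on the right are linearly independent. Every non-zero combination of the divergences contains $X\Phi_3vvv$ or $X\,v\Pi^2v$, so none is a combination of our two operators.

\paragraph{Class $(1,0,4)$.} There are no vectors in $\Psi_3v^4$ and three in $\Psi_2\Phi_2v^3$. With $y_\alpha=\Pi_{\alpha\beta}v^\beta$, take
\begin{equation}
J_1^\alpha=v^\alpha C_+(vv,\Pi),\qquad J_2^\beta=C_+^{\alpha\beta\gamma\delta}v_\alpha v_\gamma y_\delta,\qquad J_3^\alpha=XC_+^{\alpha\beta\gamma\delta}v_\gamma\Pi_{\beta\delta}\,.
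\end{equation}
Only $\partial\cdot J_1$ contains $\Psi_3$, and of the other two only $\partial\cdot J_2$ contains $\Phi_3$. The three currents are therefore a basis. If $XC_+(\Pi,\Pi)$ were a divergence, it would be a non-zero multiple of
\begin{equation}
\partial\cdot J_3=X\,C_+(\Pi,\Pi)+2\,C_+(vy,\Pi)\,,
\end{equation}
and $C_+(vy,\Pi)$ would vanish for null $v$. To test this, take $\Psi_2=\lambda_1^4$ and $\Pi=p_2p_2+p_3p_3$, $v=p_4$, with independent null vectors $p_i$. The Schouten identity gives
\begin{equation}
C_+(vy,\Pi)\propto\langle12\rangle\langle13\rangle\langle14\rangle^2\langle23\rangle[23][24][34]\neq0\,.
\end{equation}

All 26 operators are independent. By (II), equations \eqref{L8e} and \eqref{L8o} give the general eight-derivative Lagrangian, with uniquely determined coefficient functions.

\section{Summary and Outlook}\label{sec:sum}

We have extended the scalar-tensor EFT of \cite{Weinberg,BBMP} from sixth order to all orders. Once the field equations have been used, integration by parts serves to remove the gradient of the scalar, and leaves only finitely many constants undetermined at each order. What remains is the invariant theory of freely specifiable tensors. This gave the generating functions \eqref{Hsum} and \eqref{Hdiff}, with 26 coupling functions at eighth order and 121 at tenth. We also showed that the agreement with the shift-symmetric basis, noted at six derivatives in \cite{BBMP}, holds at every higher order.

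The two bases have different merits. The gradient-free basis can be written down directly, but converting a given action to it requires integrations in $\phi$, which need not preserve periodicity of the couplings. Conversion to a shift-symmetric basis involves only differentiation and multiplication, and its coefficients are unique. Selecting such a basis is a finite problem in linear algebra at each order. We have solved it at eighth order, while at tenth order we have given only the gradient-free form.

Two extensions seem worthwhile. The first is to carry the treatment of electromagnetism in Section~\ref{sec:em} over to fermions, non-Abelian gauge fields and the worldline actions of compact objects. The second is to allow several scalars with arbitrary coupling functions. There \eqref{ode} becomes a partial differential equation on field space, and our argument does not apply as it stands.

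\appendix

\section{Properties of the building blocks}\label{app:blocks}

\paragraph{Properties (B1) and (B3).} We argue by induction on the order, as in \cite{Penrose}. Call an expression negligible if it is a sum of terms of lower order and of products of two or more tensors of positive order. Commutators of covariant derivatives are negligible. By \eqref{eom}, so are $R_{\alpha\beta}$, $\Box\phi$ and their derivatives. The Bianchi identity expresses $\na^{A}{}_{\dot A}\Psi_{ABCD}$ through derivatives of the Ricci tensor, so it is negligible too. Differentiating it once more shows the same for $\Box\Psi_{ABCD}$.

Now antisymmetrise a pair of spinor indices in $\na^m\phi$ or $\na^{m-2}\Psi_{ABCD}$. If both indices belong to derivatives, we obtain a d'Alembertian and commutators. If one belongs to the Weyl spinor, we obtain its divergence, up to commutators. Only the totally symmetric part is therefore not negligible. Applying the induction hypothesis to the negligible terms gives (B1) and (B3). No step raises the order, so the terms proportional to the field equations that we discard have order at most $w$.

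\paragraph{Property (B2).} Define
\begin{equation}
E_{\alpha\beta}=G_{\alpha\beta}-\kappa\big(v_\alpha v_\beta-\tfrac12Xg_{\alpha\beta}\big)+Ug_{\alpha\beta}\,,\qquad E=\Box\phi-U'/\kappa\,.
\end{equation}
These satisfy the identity $\na^\alpha E_{\alpha\beta}=-\kappa Ev_\beta$. We build a power series solution with prescribed blocks at the origin, starting from $g_{\alpha\beta}=\eta_{\alpha\beta}$ and $\phi=\phi_0+v_\alpha x^\alpha$.

Suppose that $E_{\alpha\beta}$ and $E$ are $O(x^k)$, and that the blocks of order at most $k+1$ have the prescribed values. This is true initially, with $k=0$. Let $e_{\alpha\beta}$ and $e$ be the parts of degree $k$. The identity gives $\partial^\alpha e_{\alpha\beta}=0$. Add homogeneous polynomials $h_{\alpha\beta}$ and $\psi$ of degree $m=k+2$ to the metric and the scalar. The blocks of order below $m$ are unchanged at the origin, and the errors become $O(x^{k+1})$ provided that
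\begin{equation}\label{lin}
G^{\rm lin}_{\alpha\beta}[h]=-e_{\alpha\beta}\,,\qquad\partial^2\psi=-e\,.
\end{equation}

The operator $\partial^2$ is surjective on polynomials, and each $\partial_\beta$ is surjective on harmonic polynomials. Indeed, their transposes are multiplication by $p^2$ on $\mathbb R[p]$ and by $p_\beta$ on $\mathbb R[p]/(p^2)$, and neither ring has zero divisors. We can thus solve for $\psi$, and solve $\partial^2\bar h_{\alpha\beta}=2e_{\alpha\beta}$ for the trace-reversed perturbation. The divergence $\partial^\alpha\bar h_{\alpha\beta}$ is then harmonic, and can be cancelled by adding a diagonal tensor with harmonic entries. The result is in Lorenz gauge and solves \eqref{lin}.

We may still add the homogeneous solutions $\psi\propto(p\cdot x)^m$ and $h_{\alpha\beta}={\rm Re}\,[c\,\varepsilon_\alpha\varepsilon_\beta(p\cdot x)^m]$, where $p=\lambda\bar\lambda$ is null and $\varepsilon$ is a circular polarisation. They shift $\Phi_m$ and $\Psi_m$ at the origin by arbitrary real multiples of $\lambda^m\bar\lambda^m$ and complex multiples of $\lambda^{m+2}\bar\lambda^{m-2}$. Such spinors span the two representations, so the blocks of order $m$ can be given any values. This completes the induction.

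\paragraph{Including a Maxwell field.} The divergence of the Maxwell spinor is negligible on shell, as are the new source terms in \eqref{eom}, so (B1) holds as before. For (B2), start with a gauge potential linear in $x$, and add $E^\beta=\na_\alpha(ZF^{\alpha\beta})=O(x^k)$ to the induction hypothesis. The identity for $\na^\alpha E_{\alpha\beta}$ gains a term proportional to $F_{\beta\alpha}E^\alpha$, which does not affect $\partial^\alpha e_{\alpha\beta}=0$. Since $\na_\beta E^\beta=0$, the part of $E^\beta$ of degree $k$ is conserved. It is cancelled by a potential of degree $m$, constructed in Lorenz gauge as above, which changes the other equations only at $O(x^{k+1})$. The homogeneous solutions ${\rm Re}\,[c\,\varepsilon_\alpha(p\cdot x)^m]$ then adjust $F_m$ freely.

\section{Enumeration of the gradient-free operators}\label{app:cg}

We go through the partitions of $w\le10$ into parts $m\ge2$, writing $j\bar\jmath$ for the spin $(j,\bar\jmath)$.

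\paragraph{Two and three blocks.} No block is a scalar, and different blocks have different spins. The quadratic invariants are therefore $(Y_mY_m)$. Three blocks have one invariant if their spins $j$ and their spins $\bar\jmath$ both satisfy the triangle inequalities, and none otherwise. Bose symmetry never removes it. Two identical blocks of order $m$ are joined by $2m-m'$ spinor contractions, where $m'=w-2m$ is the order of the third block, and this number is even. These rules give all entries with two or three blocks. In particular, the partition $2,2,6$ gives nothing.

\paragraph{Products of two blocks.} Taking symmetric products of identical blocks, we have
\begin{equation}\label{pairs}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l@{\qquad}l|l}
\Phi_2\Phi_2&00,\,11,\,22,\,20,\,02&\Phi_3\Phi_3&0\le j,\bar\jmath\le3,\ \ j+\bar\jmath\text{ even}\\
\Phi_2\Psi_2&11,\,21,\,31&\Phi_3\Psi_3&1\le j\le4,\ \ \bar\jmath=1,2\\
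\Psi_2\Psi_2&00,\,20,\,40&\Psi_3\Psi_3&00,\,20,\,40,\,11,\,31,\,51\\
\Psi_2\bP_2&22&\Psi_3\bP_3&22,\,23,\,32,\,33
\end{array}
\end{equation}
together with the conjugates. By Schur's lemma, two pairs with no block in common give one independent invariant for each spin they share. Matching the left and right halves of \eqref{pairs} gives the row $2,2,3,3$ of Table~\ref{tab:ten}.

\paragraph{Higher powers.} The invariants of the binary quartic $\Psi_2$ are freely generated by $I_2$ and $I_3$. Its symmetric cube has $j=0,2,3,4,6$, with spin-two part $I_2\Psi_2$. For $\Phi_2$ we use Cauchy's formula ${\rm Sym}^n(V\otimes\bar V)=\bigoplus_\mu S_\mu V\otimes S_\mu\bar V$, where $V$ has spin one and $\mu$ runs over Young diagrams with $n$ boxes \cite{FH}. The spins in the individual $S_\mu V$ are
\begin{align}
n=3:&\quad\{3,1\},\ \{2,1\},\ \{0\};\nn\\
n=4:&\quad\{4,2,0\},\ \{3,2,1\},\ \{2,0\},\ \{1\};\label{cauchy}\\
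n=5:&\quad\{5,3,1\},\ \{4,3,2,1\},\ \{3,2,1\},\ \{2,0\},\ \{1\}.\nn
\end{align}
The spin $j\bar\jmath$ occurs in $\Phi_2^n$ once for each set that contains both $j$ and $\bar\jmath$. Thus $\Phi_2^4$ has two invariants, $\tau_2^2$ and $\tau_4$, and $\Phi_2^3$ has no spin $20$. A single $\Phi_2$ cannot be contracted with three or four undifferentiated Weyl spinors, because one chirality then appears at most twice and cannot supply spin one. With \eqref{pairs}, this settles the partition $2,2,2,2$.

\paragraph{The partition $2,2,2,4$.} To contract with $\Phi_4$ or $\Psi_4$, the cubic factor must have spin $22$ or $31$. The non-zero multiplicities are
\begin{equation}
\begin{array}{c|ccccccc}
&\Phi_2^3&\Phi_2^2\Psi_2&\Phi_2^2\bP_2&\Phi_2\Psi_2^2&\Phi_2\Psi_2\bP_2&\Psi_2^2\bP_2&\Psi_2\bP_2^2\\\hline
22&1&2&2&0&1&1&1\\
31&1&1&0&2&1&0&0
\end{array}
\end{equation}
Including $\bP_4$, this gives $8+2\times5=18$ operators. For $\Phi_2^3$, Table~\ref{tab:ten} uses $[[\Phi_2\Phi_2]_{11}\Phi_2]_{22}$ and $[\Sigma\Phi_2]_{31}$. These are fully symmetrised products of non-zero symmetric spinors, so they do not vanish. The other entries are independent by Schur's lemma.

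\paragraph{The partition $2,2,2,2,2$.} We sort by the power of $\Phi_2$, up to conjugation.
\begin{itemize}
\item $\Phi_2^5$ has one invariant, $\tau_2\tau_3$.
\item $\Phi_2^4$ contains $20$ twice, and both copies pair with $\Psi_2$. They are $\tau_2\Sigma$ and $[\Sigma\Sigma]_{20}$. To see that these are independent, regard $\Phi_2$ as a complex $3\times3$ matrix $A$. Then $\tau_2$ and $\Sigma$ are proportional to the trace and trace-free part of $AA^T$, which is an arbitrary symmetric matrix.
\item $\Phi_2^3$ pairs with $\Psi_2^2$ through $00$, and with $\Psi_2\bP_2$ through $22$.
\item $\Phi_2^2$ pairs with $\Psi_2^3$ through $00$ and $20$, and with $\Psi_2^2\bP_2$ through $02$ and $22$.
\item A single $\Phi_2$ gives nothing, and without $\Phi_2$ we have $I_2I_3$ and $\bar I_2I_3$.
\end{itemize}
This is the last row of Table~\ref{tab:ten}.

\paragraph{A check on the parity assignments.} The number of real entries must equal the coefficient in \eqref{Hdiff}. We have $Z_C=1+t^4\chi_4+t^6(\chi_4+\chi_6)+\dots$, with one singlet at each of $t^8$ and $t^{10}$. The series $Z_\phi$ has 5 singlets at $t^8$ and 9 at $t^{10}$. It contains $\chi_4$ twice at $t^4$ and three times at $t^6$. No other terms pair up at these orders, so the coefficients are $5+2+1=8$ and $9+3+2+1=15$, in agreement with the lists.

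\end{document}
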